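\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Spin}{{\rm Spin}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Rigidity in the Dynamics of Cayley Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Krasnov introduced a family of actions for Cayley forms in eight dimensions, depending on a coupling $\kappa$ and a cosmological constant $\lambda$, and analysed the cases $\kappa=0$ and $\kappa=-2$. We treat the whole family. We write its field equations in terms of the Ricci tensor and the torsion, show that they are elliptic modulo diffeomorphisms unless $\kappa=-2$, and determine when the linearised theory has extra gauge symmetry.

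Our main result is that for $\lambda=0$ and all but countably many $\kappa$, the second-order field equations are equivalent to the first-order equation $d\Phi=0$ on every compact 8-manifold. This includes the range $-6<\kappa<1$, where the action is indefinite. The countable set of exceptions cannot be replaced by a finite, or even a nowhere dense, set: explicit solutions show that it is dense in $[-6,-2]$ and in $[-2/3,2/13]$, and that it contains $\kappa=0$.
\end{abstract}

\section{Introduction}

A Cayley form on an 8-manifold $M$ is a 4-form $\Phi$ modelled at each point on the standard 4-form with stabiliser $\Spin(7)$. It determines a metric $g$ and a volume form $v_\Phi$. Its intrinsic torsion is encoded by a 3-form $T=T_8+T_{48}$ with two irreducible components. By \cite{Fernandez}, $T$ vanishes exactly when $d\Phi=0$, and $\Phi$ is then called integrable.

Krasnov \cite{Krasnov} asked which second-order equations are natural for $\Phi$, and constructed a family of Plebanski-type actions. With the auxiliary field eliminated, they read
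\begin{equation}\label{S}
S_\kappa[\Phi]=\frac16\int_M\Big(\frac{|T_{48}|^2}{1-\kappa}-\frac{36|T_8|^2}{6+\kappa}+\lambda\Big)v_\Phi,\qquad \kappa\ne1,-6 .
\end{equation}
He analysed the field equations for $\kappa=0$ and showed that for $\kappa=-2$ they are the Einstein equations. He left open what the critical points are, and whether some member of the linearised family has an additional gauge symmetry. We address these questions for all $\kappa\neq1,-6$. The results are collected in the following five propositions.

We use the Lee form $\theta$, a tensor $Q$ quadratic in the torsion, and two new constants:
\begin{equation}\label{defs}
\theta_a=\tfrac12\Phi_{abcd}T_{bcd},\qquad Q_{ab}=\tfrac12\theta_p\Phi_{pacd}T_{bcd},\qquad
c=\frac{2(\kappa+2)}{\kappa+6},\qquad \Lambda=\frac{1-\kappa}{3}\lambda .
\end{equation}

\begin{proposition}\label{p:eqs}
The Euler--Lagrange equations of $S_\kappa$ are
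\begin{align}
R_{ab}+c\big(\nabla_{(a}\theta_{b)}-Q_{(ab)}\big)&=\tfrac16(\Lambda-c\dv\theta)\,g_{ab},\label{eq-sym}\\
c\,\pi_7(d\theta+i_\theta T)&=0.\label{eq-skew}
\end{align}
The scalar curvature of any solution is
\begin{equation}\label{R-sol}
R=\frac{7(\kappa+2)}{12(1-\kappa)}\,|T_{48}|^2+\frac{\kappa+6}{3}\,\lambda .
\end{equation}
\end{proposition}

The Einstein case of \cite{Krasnov} is $c=0$, and the case $\kappa=0$ is $c=2/3$. The next statement answers the question about gauge symmetry. It concerns the general diffeomorphism-invariant quadratic Lagrangian $\rho\cL_{GR}+\mu\cL'$ of \cite[Section 3]{Krasnov}, which we recall in Section \ref{s:lin}.

\begin{proposition}\label{p:symbol}
For $\kappa\ne-2$ the field equations are elliptic modulo diffeomorphisms. The Lagrangian $\rho\cL_{GR}+\mu\cL'$ has gauge symmetry beyond diffeomorphisms if and only if $\rho\mu(7\mu-6\rho)=0$. For $\mu/\rho=6/7$ the extra symmetry is Weyl rescaling.
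\end{proposition}

We call a critical point of $S_\kappa$ with $\lambda=0$ a \emph{vacuum solution}. Every integrable Cayley form is one. Our main result is that the converse holds on compact manifolds for almost every $\kappa$. Compact manifolds are taken to be connected and without boundary.

\begin{proposition}[Main result]\label{p:main}
Let $\cK$ be the set of $\kappa\ne1,-6$ for which some compact 8-manifold carries a non-integrable vacuum solution. Then $\cK$ is a countable subset of $(-6,1)$. For every other $\kappa\neq1,-6$, and on every compact 8-manifold, the vacuum field equations are equivalent to $d\Phi=0$.
\end{proposition}

No assumption on the topology, the symmetry or the size of the torsion is made. One would like to replace ``countable'' by ``finite'', or to single out the Einstein value as the only exception. Both statements are false.

\begin{proposition}\label{p:dense}
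The set $\cK$ contains $0$, and its closure contains $[-6,-2]\cup[-\frac23,\frac2{13}]$.
\end{proposition}

Thus, in these two intervals, the values of $\kappa$ for which the field equations force $d\Phi=0$ and the values for which they do not are both dense. Compactness is essential: for every $\kappa\in(-6,-2)$ we find a complete homogeneous non-integrable vacuum solution. In the following two situations no countable set has to be removed.

\begin{proposition}\label{p:all}
Let $M$ be compact.
\begin{enumerate}
\item[(i)] If $-2<\kappa<1$ and $M$ has no metric of positive scalar curvature, then all vacuum solutions on $M$ are integrable.
\item[(ii)] If $\kappa\ne-2$, then every integrable Cayley form on $M$ has a $C^1$-neighbourhood in which all vacuum solutions are integrable.
\end{enumerate}
\end{proposition}

Part (i) applies whenever $\hat A(M)\ne0$, and so to every compact manifold admitting a metric of holonomy $\Spin(7)$; see \cite{Joyce}. On such a manifold Krasnov's $\kappa=0$ vacuum equations say precisely that $d\Phi=0$.

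Earlier rigidity results of this kind concern functionals of a definite sign, whose critical points are integrable by scaling. This was shown by Ammann, Weiss and Witt \cite{AWW} for the spinorial energy, by Dwivedi \cite{Dwivedi} for $\Spin(7)$-structures, and by Fadel and Loubeau \cite{FL} for general $H$-structures. The same argument covers $\kappa\notin[-6,1]$, so the new content of Proposition \ref{p:main} is the indefinite range $-6<\kappa<1$. The paper \cite{AWW} also considers the energy plus a multiple of the total scalar curvature, and symbol computations close to ours are made in \cite{AWW,Dwivedi} in order to construct gradient flows. An indefinite functional of $G_2$-structures is studied in \cite{GZ}.

The observation behind the main result is that $c$ is a critical value of a quotient of two functionals. We then follow the pattern of Koiso's proof that a compact manifold has countably many Einstein constants at unit volume (\cite{Koiso}, \cite[Chapter 12]{Besse}), using Ebin's slice \cite{Ebin} and a finite-dimensional reduction as in Simon \cite{Simon}.

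We have not determined $\cK$ completely. In particular, we do not know whether it is dense in all of $[-6,1]$, and our proof does not identify any particular number in $(-6,1)$ that lies outside it.

\section{Intrinsic torsion and the Lee form}

We work in orthonormal frames and write all indices downstairs. The symbol $|t|^2$ denotes the complete contraction of a tensor with itself, and $\nabla$ is the Levi-Civita connection.

\subsection{Basic identities}

The facts in this subsection are taken from \cite[Sections 2, 4, 5]{Krasnov}, whose conventions we follow. One has $\Phi_{apqr}\Phi_{bpqr}=42g_{ab}$. The operator $J_2(\beta)_{ab}=\frac12\Phi_{abcd}\beta_{cd}$ equals $-3$ on $\Lambda^2_7$ and $1$ on $\Lambda^2_{21}=\mathfrak{spin}(7)$, and $\pi_7=\frac14(1-J_2)$. The operator
\[
J_3(\gamma)_{ijk}=\tfrac12(\Phi_{ijpq}\gamma_{kpq}+\Phi_{jkpq}\gamma_{ipq}+\Phi_{kipq}\gamma_{jpq})
\]
equals $-6$ on $\Lambda^3_8=\{i_X\Phi\}$ and $1$ on $\Lambda^3_{48}$.

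By Ivanov \cite{Ivanov}, exactly one metric connection with skew-symmetric torsion preserves $\Phi$. We write it as $\tilde\nabla_aX_b=\nabla_aX_b-T_{abp}X_p$, which defines $T$. Then
\begin{gather}
\star d\Phi=2J_3(T),\qquad \nabla_a\Phi_{abcd}=-2J_3(T)_{bcd},\label{dPhi}\\
R=-\Phi_{abcd}\nabla_aT_{bcd}+|T|^2+\tfrac23T_{abc}J_3(T)_{abc}.\label{R-T}
\end{gather}

\subsection{The Lee form}

The definition (\ref{defs}) gives $T_8=\frac1{21}i_\theta\Phi$, and so $|T_8|^2=\frac2{21}|\theta|^2$. Moving the derivative in (\ref{R-T}) with the help of (\ref{dPhi}), we get
\begin{equation}\label{R}
R=-2\dv\theta+\tfrac67|\theta|^2-\tfrac13|T_{48}|^2 .
\end{equation}

A coframe $e^a$ is \emph{adapted} if $\Phi$ has its standard constant components in it.

\begin{proposition}\label{p:frame}
Suppose that an adapted coframe satisfies $de^a=-\omega_{ab}\wedge e^b+\frac12f_{abc}\,e^b\wedge e^c$, where $\omega$ is any 1-form with values in $\Lambda^2_{21}$, possibly zero. Then
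\begin{equation}\label{frame}
\theta_a=f_{bab}+\tfrac14\Phi_{abcd}f_{bcd}.
\end{equation}
\end{proposition}
\begin{proof}
If $\omega$ is the connection form of $\tilde\nabla$, then $f=2T$ and (\ref{frame}) is the definition of $\theta$. Adding $w_{c;ab}e^c$ to $\omega_{ab}$ adds $w_{b;ac}-w_{c;ab}$ to $f_{abc}$. The first term of (\ref{frame}) changes by $w_{b;ab}$. The second changes by $\frac12\Phi_{abcd}w_{c;bd}=-w_{c;ac}$, because $J_2=1$ on $\Lambda^2_{21}$. The two changes cancel.
\end{proof}

\section{The action}

\subsection{Rewriting in terms of the scalar curvature}

We have $\frac67-c=\frac{8(1-\kappa)}{7(\kappa+6)}$. Hence (\ref{S}) and (\ref{R}) give $S_\kappa=-F_c/(2(1-\kappa))$, where
\begin{equation}\label{F}
F_c[\Phi]=\int_M\big(R-c|\theta|^2-\Lambda\big)v_\Phi
=\int_M\Big(\big(\tfrac67-c\big)|\theta|^2-\tfrac13|T_{48}|^2-\Lambda\Big)v_\Phi .
\end{equation}
On a non-compact manifold we use compactly supported variations. The relation between the couplings is inverted by $\kappa=(6c-4)/(2-c)$. The intervals $(-6,-2)$ and $(-2,1)$ of $\kappa$ correspond to $c<0$ and $0<c<6/7$, while $\kappa\notin[-6,1]$ gives $c>6/7$.

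\subsection{Variation of the Lee form}

Any variation of $\Phi$ comes from a variation $\delta e^a=A_{ab}e^b$ of an adapted coframe, with
\[
A=h+\xi,\qquad h\in{\rm Sym}^2(\Lambda^1),\quad \xi\in\Lambda^2_7 .
\]
Then $\delta g=2h$ and $\delta v_\Phi=(\tr h)v_\Phi$. Write $de^a=\frac12f_{abc}e^b\wedge e^c$, and choose the coframe to be $\tilde\nabla$-parallel at a given point. At that point $f=2T$, and
\[
\delta f_{abc}=\tilde\nabla_bA_{ac}-\tilde\nabla_cA_{ab}+2\big(A_{ad}T_{dbc}-T_{adc}A_{db}-T_{abd}A_{dc}\big).
\]
The two contractions needed in (\ref{frame}) are
\[
\delta f_{bab}=\partial_a\tr A-\tilde\nabla_bA_{ba},\qquad
\tfrac14\Phi_{abcd}\delta f_{bcd}=\tfrac12\Phi_{abcd}\tilde\nabla_cA_{bd}+\tfrac12\Phi_{abcd}T_{ecd}(A_{be}-2A_{eb}).
\]
Since $J_2\xi=-3\xi$, the frame components of $\theta$ vary by
\begin{equation}\label{dtheta}
\delta\theta_a=\partial_a\tr h-\tilde\nabla_bh_{ab}+4\tilde\nabla_b\xi_{ab}+\tfrac12\Phi_{abcd}T_{ecd}(3\xi_{be}-h_{be}).
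\end{equation}

\subsection{The field equations}

\begin{proof}[Proof of Proposition \ref{p:eqs}]
The connections $\nabla$ and $\tilde\nabla$ give the same divergence on vector fields, so we may integrate by parts with $\tilde\nabla$. From (\ref{dtheta}),
\[
\delta\!\int|\theta|^2v_\Phi=\int\Big[h_{ab}\big(2\nabla_a\theta_b-2Q_{ab}+(|\theta|^2-2\dv\theta)g_{ab}\big)+\xi_{ab}\big(8\tilde\nabla_a\theta_b+6Q_{ab}\big)\Big]v_\Phi .
\]
To simplify the last term, contract the definition of $J_3(T)_{ijk}$ with $\theta_i\xi_{jk}$. The result is $2Q_{jk}\xi_{jk}-3\theta_iT_{ijk}\xi_{jk}$. It also equals $\theta_iT_{ijk}\xi_{jk}$, because $J_3(T)=T-7T_8$ and $i_\theta T_8=0$. Thus $\pi_7Q_{[ab]}=2\pi_7(i_\theta T)_{ab}$. Using also $2\tilde\nabla_{[a}\theta_{b]}=(d\theta-2i_\theta T)_{ab}$ and the variation of the total scalar curvature, we obtain
\begin{multline}\label{dF}
\delta F_c=\int\Big[h_{ab}\Big(-2R_{ab}-2c\nabla_a\theta_b+2cQ_{ab}+\big(R-\Lambda-c|\theta|^2+2c\dv\theta\big)g_{ab}\Big)\\
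-4c\,\xi_{ab}(d\theta+i_\theta T)_{ab}\Big]v_\Phi .
\end{multline}
The $\xi$-equation is (\ref{eq-skew}). As $\tr Q=|\theta|^2$, the trace of the $h$-equation is
\begin{equation}\label{trace}
R=c|\theta|^2-\tfrac73c\dv\theta+\tfrac43\Lambda .
\end{equation}
This is also the trace of (\ref{eq-sym}), and given (\ref{trace}) the $h$-equation and (\ref{eq-sym}) coincide. Finally, subtracting $7c/6$ times (\ref{R}) from (\ref{trace}) gives $(6-7c)R=\frac73c|T_{48}|^2+8\Lambda$, which is (\ref{R-sol}).
\end{proof}

\section{Linearised theory}\label{s:lin}

In this section we prove Proposition \ref{p:symbol}.

\subsection{The principal symbol}

Fix a unit covector $k$. For $A=h+\xi$, let $\tau$ and $h_0$ be the trace and the tracefree part of the restriction of $h$ to $k^\perp$. Let $u$ be the projection of $(4\xi_{ab}-h_{ab})k_b$ to $k^\perp$. By (\ref{dtheta}), the symbol of $\delta\theta$ is $\tau k+u$. The quadratic part of $\int R\,v_\Phi$ has the Fierz--Pauli symbol
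\[
-|h|^2+(\tr h)^2+2|h(k)|^2-2h(k,k)\tr h=\tfrac67\tau^2-|h_0|^2 .
\]
The principal symbol of the Hessian of $F_c$ is therefore a non-zero multiple of the quadratic form
\begin{equation}\label{symbol}
q_k(A)=-|h_0|^2+\big(\tfrac67-c\big)\tau^2-c|u|^2 .
\end{equation}

The map $A\mapsto(h_0,\tau,u)$ sends a space of dimension $43$ onto one of dimension $27+1+7$, so its kernel has dimension $8$. An infinitesimal diffeomorphism $X$ has the injective symbol $h_{ab}=X_{(a}k_{b)}$, $\xi_{ab}=\pi_7(X_{[a}k_{b]})$. For it $h_0$, $\tau$ and $u$ vanish, so diffeomorphisms fill this kernel. Hence, for $c\ne0,6/7$, the null space of $q_k$ consists exactly of the symbols of diffeomorphisms. This is what we mean by ellipticity modulo diffeomorphisms. The two excluded values of $c$ correspond to $\kappa=-2$ and $\kappa=1$.

\subsection{Extra gauge symmetry}

On a flat background, and modulo divergences, the Lagrangians $\cL_{GR}$ and $\cL'$ of \cite{Krasnov} are the quadratic parts of $-\frac12Rv_\Phi$ and $\frac12|\theta|^2v_\Phi$. For $\cL'$ this follows by squaring (\ref{dtheta}); the field called $\xi$ in \cite{Krasnov} is $-4$ times ours. So the symbol of $\rho\cL_{GR}+\mu\cL'$ is
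\[
\tfrac12\Big(\rho|h_0|^2+\big(\mu-\tfrac67\rho\big)\tau^2+\mu|u|^2\Big).
\]
A gauge transformation with a plane wave as its parameter gives a null vector of this form. If $\rho\mu(7\mu-6\rho)\neq0$, every null vector is a diffeomorphism. In the other three cases there are further symmetries. For $\mu=0$ they are arbitrary shifts of $\xi$. For $7\mu=6\rho$ they are the Weyl rescalings $h=wg$, for which $h_0=u=0$. For $\rho=0$ they include $h_{ab}=\partial_c\partial_dW_{acbd}$, where $W$ is any tensor with the symmetries of a Weyl tensor.

\section{Vacuum solutions on compact manifolds}

From now on $\lambda=\Lambda=0$. In this section $M$ is compact and $\|\cdot\|$ is the $L^2$-norm.

\subsection{The coupling as a critical value}

Integrating (\ref{trace}) shows that $F_c=0$ on any vacuum solution. By (\ref{F}),
\begin{equation}\label{virial}
\|T_{48}\|^2=3\big(\tfrac67-c\big)\|\theta\|^2 .
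\end{equation}
For $c>6/7$ this forces $T=0$, and so $\cK\subset(-6,1)$. For any $c$ it shows that a non-integrable solution has $\theta\not\equiv0$. On Cayley forms with $\theta\not\equiv0$ define
\[
r[\Phi]=\frac{\int_MR\,v_\Phi}{\|\theta\|^2}=\frac67-\frac{\|T_{48}\|^2}{3\|\theta\|^2}.
\]
Then $F_c=(r-c)\|\theta\|^2$. Consequently, \emph{a non-integrable vacuum solution with coupling $c$ is a critical point of $r$ with critical value $c$.}

\subsection{Local constancy of the coupling}

We use the inequality of \L ojasiewicz \cite{Loj}: if $p$ is a critical point of a real analytic function $\phi$ on an open subset of $\R^n$, then $|\phi-\phi(p)|^\nu\le C|\nabla\phi|$ near $p$, for some $C,\nu>0$. In particular, $\phi$ takes the same value at all critical points near $p$.

\begin{proposition}\label{p:local}
Let $\Phi_0$ be a non-integrable vacuum solution on $M$ with coupling $c_0\ne0,6/7$. If $\Phi$ is a vacuum solution with coupling $c$, and $(c,\Phi)$ is sufficiently close to $(c_0,\Phi_0)$ in the $C^\infty$ topology, then $c=c_0$.
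\end{proposition}

\begin{proof}
\emph{Step 1: an analytic chart.} Let $E={\rm Sym}^2(\Lambda^1)\oplus\Lambda^2_7\subset{\rm End}(TM)$. This bundle, and all inner products and adjoints below, are defined by $\Phi_0$. Every Cayley form near $\Phi_0$ is $\Phi_A=\Phi_0(e^A\cdot,\dots,e^A\cdot)$ for a unique small section $A=A(\Phi)$ of $E$. Fix an integer $s\ge8$, so that the Sobolev space $H^s$ is a Banach algebra contained in $C^3$.

The second integrand in (\ref{F}), evaluated on $\Phi_A$, is a polynomial with smooth coefficients in $c$, $e^{\pm A}$ and $\nabla e^A$. Its $L^2$-gradient with respect to $A$ is therefore a real analytic map
\[
\mathcal E:\R\times H^{s+2}(E)\to H^s(E).
\]
For the same reason $r[\Phi_A]$ is real analytic near $0\in H^{s+2}(E)$.

\emph{Step 2: gauge-fixing.} Let $PX$ be the section of $E$ that corresponds to the Lie derivative of $\Phi_0$ along $X$. The operator $P$ has injective symbol. So $P^*P$ is elliptic and invertible on $(\ker P)^\perp$, and each Sobolev space of sections of $E$ splits as ${\rm im}\,P\oplus\ker P^*$.

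For a small vector field $X\in H^{s+3}$ let $\varphi_X$ be the diffeomorphism $x\mapsto\exp_xX(x)$. As in \cite{Ebin}, $(X,\Phi)\mapsto\varphi_X^*\Phi$ is a $C^1$ map from $H^{s+3}\times H^{s+3}$ to $H^{s+2}$. The expression $P^*A(\varphi_X^*\Phi)$ takes values in $(\ker P)^\perp\cap H^{s+1}$, and its $X$-derivative at $(0,\Phi_0)$ is $P^*P$. By the implicit function theorem it vanishes for some $X$ that tends to $0$ as $\Phi\to\Phi_0$. The field equations are preserved by pull-back. So it suffices to consider solutions of
\begin{equation}\label{slice}
\mathcal E(c,A)=0,\qquad P^*A=0,
\end{equation}
with $(c,A)$ close to $(c_0,0)$ in $\R\times H^{s+2}$.

\emph{Step 3: the Hessian.} The operator $\cH=\partial_A\mathcal E(c_0,0)$ is formally self-adjoint. Pull-backs of $\Phi_0$ are solutions, so $\cH P=0$ and hence $P^*\cH=0$. By (\ref{symbol}), the symbol of $\cH$ vanishes on the image of the symbol of $P$ and is invertible on its orthogonal complement. Therefore $\cH+PP^*$ is elliptic and self-adjoint, although its symbol need not be definite.

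The operators $\cH$ and $PP^*$ have orthogonal ranges, so the kernel of their sum is $N=\ker\cH\cap\ker P^*$. This space is finite-dimensional and consists of smooth sections. The sum preserves the splitting ${\rm im}\,P\oplus\ker P^*$ and equals $\cH$ on $\ker P^*$. It follows that
\[
\cH:V^{s+2}\to V^s,\qquad V^s:=H^s(E)\cap\ker P^*\cap N^\perp,
\]
is an isomorphism.

\emph{Step 4: reduction to finite dimensions.} Let $\Pi:H^s(E)\to V^s$ be the $L^2$-orthogonal projection. By the analytic implicit function theorem, the solutions of
\[
\Pi\,\mathcal E(c,z+w)=0,\qquad z\in N,\quad w\in V^{s+2},
\]
near $(c_0,0,0)$ form the graph of a real analytic map $w=w(c,z)$. Thus
\[
\phi(c,z)=r[\Phi_{z+w(c,z)}]
\]
is a real analytic function near $(c_0,0)$ in the finite-dimensional space $\R\times N$. Every solution $(c,A)$ of (\ref{slice}) near $(c_0,0)$ lies on the graph, and $\Phi_A$ is a critical point of $r$ with value $c$. The corresponding point $(c,z)$ is then a critical point of $\phi$ with value $c$. The \L ojasiewicz inequality gives $c=\phi(c_0,0)=c_0$.
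\end{proof}

\subsection{Countability}

\begin{proof}[Proof of Proposition \ref{p:main}]
For a fixed $M$, let $Z$ be the set of pairs $(c,\Phi)$ with $c\ne0,6/7$ and $\Phi$ a non-integrable vacuum solution with coupling $c$. It is a subspace of the separable metrisable space $\R\times C^\infty(M,\Lambda^4)$, so every open cover of $Z$ has a countable subcover. By Proposition \ref{p:local} the function $c$ is locally constant on $Z$. It therefore takes countably many values.

There are countably many compact 8-manifolds up to diffeomorphism, for instance by Cheeger's finiteness theorem \cite{Cheeger}. Since $\kappa\mapsto c$ is injective, $\cK$ is countable. The inclusion $\cK\subset(-6,1)$ was shown above.
\end{proof}

\subsection{Rigidity without exceptional values}

\begin{proof}[Proof of Proposition \ref{p:all}]
(i) Here $0<c<6/7$. A non-integrable solution has $T_{48}\not\equiv0$ by (\ref{virial}). By (\ref{R-sol}), $R$ is non-negative and not identically zero. The first eigenvalue of the conformal Laplacian is then positive, and so $g$ is conformal to a metric of positive scalar curvature.

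(ii) Let $\Phi_0$ be integrable, and put $D_\Phi\alpha=(\dv\alpha,\pi_7d\alpha)$ for a 1-form $\alpha$. This operator is elliptic. The vanishing of $\int d\alpha\wedge d\alpha\wedge\Phi_0$ gives $\|\pi_{21}d\alpha\|^2=3\|\pi_7d\alpha\|^2$ for the structure $\Phi_0$. So $\ker D_{\Phi_0}$ consists of the harmonic 1-forms, which are parallel because $\Phi_0$ is Ricci-flat.

Let $\Phi$ be a vacuum solution with $\|\Phi-\Phi_0\|_{C^1}<\epsilon$, and let $C$ denote constants depending only on $\Phi_0$ and $\kappa$. Then $|T|\le C\epsilon$. Since $c\ne0$, equations (\ref{eq-skew}), (\ref{R-sol}) and (\ref{R}) express $D_\Phi\theta$ as a quadratic function of $T$. Hence
\[
\|D_{\Phi_0}\theta\|\le C\epsilon\big(\|T\|+\|\theta\|_{H^1}\big).
\]
Next, let $X$ be a unit vector field that is parallel for $\Phi_0$. By (\ref{dPhi}), $\theta(X)v_\Phi$ is a constant multiple of $d\Phi\wedge i_X\Phi$. Also $\int d\Phi\wedge i_X\Phi_0=0$, because $i_X\Phi_0$ is closed. So the projection of $\theta$ to $\ker D_{\Phi_0}$ has norm at most $C\epsilon\|T\|$. Finally, $\|T\|\le C\|\theta\|$ by (\ref{virial}). The elliptic estimate for $D_{\Phi_0}$ now gives $\|\theta\|_{H^1}\le C\epsilon\|\theta\|_{H^1}$. For small $\epsilon$ we get $\theta=0$, and then $T=0$.
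\end{proof}

\section{Exceptional values of $\kappa$}

We prove Proposition \ref{p:dense} by three constructions. In the last two, the Cayley form is defined by a complex coframe $\zeta_0,\dots,\zeta_3$ through
\begin{equation}\label{model}
\Phi=\re(\zeta_0\wedge\zeta_1\wedge\zeta_2\wedge\zeta_3)-\tfrac12\Big(\sum_{j=0}^3\omega_j\Big)^2,\qquad \omega_j=\tfrac i2\zeta_j\wedge\bar\zeta_j .
\end{equation}

We also use symmetric criticality \cite{Palais}, in the following form. Let $\Phi$ be an invariant Cayley form on a compact homogeneous space, or a left-invariant one on a compact quotient of a Lie group. The gradient $A$ of $F_c$, given by (\ref{dF}), is invariant as well, and the derivative of $F_c$ in the direction $A$ is $\|A\|^2$. So $\Phi$ is a vacuum solution as soon as
\[
\cL=R-c|\theta|^2,
\]
regarded as a function on the invariant Cayley forms, vanishes at $\Phi$ together with its differential.

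\subsection{The value $\kappa=0$}

On ${\rm SU}(2)\times T^5$ take a left-invariant coframe with $de^1=2e^2\wedge e^3$ and cyclically, the other five forms being closed. Declare it to be adapted. The structure constants are totally skew, so $T=e^1\wedge e^2\wedge e^3$ and $\theta_a=3\Phi_{a123}$.

Inserting three orthonormal vectors into a Cayley form gives a unit covector orthogonal to them. Thus $\theta$ is a parallel form of length $3$ along $T^5$, and $i_\theta T=0$. This gives (\ref{eq-skew}). The covector $Q_{a1}=\theta_p\Phi_{pa23}$ has length $3$ and $Q_{11}=3$, and similarly for the indices $2,3$. The remaining components of $Q$ vanish. Hence $Q=3g_{S^3}$, where $g_{S^3}$ is the metric of the unit 3-sphere, while the Ricci tensor is $2g_{S^3}$. So (\ref{eq-sym}) holds with $c=2/3$, and $0\in\cK$.

\subsection{Solvmanifolds}

For real $s,\nu\neq0$, consider on $\R^2\times\C^3$ the coframe
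\[
\zeta_0=dx+i\,dy,\qquad\zeta_1=e^{sx}dz_1,\qquad\zeta_2=e^{-sx}dz_2,\qquad\zeta_3=e^{i\nu x}dz_3 .
\]
Put $e^0=dx$. The other seven real forms satisfy $de^i=B_{ij}\,e^0\wedge e^j$, where $B={\rm diag}(0,s,-s,i\nu)$ acts on $\R\oplus\C^3$. The coframe is left-invariant on a group $\R\ltimes\R^7$.

Let $\gamma=(3+\sqrt5)/2$, and take $s=m\log\gamma$ and $\nu=2\pi n$ with positive integers $m,n$. The matrix ${\rm diag}(\gamma,\gamma^{-1})$ is conjugate to an element of ${\rm SL}(2,\mathbb Z)$. So $e^B$ preserves a lattice in $\R^7$, and the coframe descends to a $T^7$-bundle over the circle. This manifold is the product of a 2-torus and a manifold of Nakamura's type \cite{Nakamura}.

The group $\Spin(7)$ is transitive on unit vectors. Hence every nearby left-invariant Cayley form has an adapted coframe with $e^0$ proportional to $dx$. Its structure equations have the same shape, with $B$ replaced by a multiple $B'$ of a conjugate of $B$. Since $\tr B'=0$, the usual formula for the scalar curvature \cite[Chapter 7]{Besse} and (\ref{frame}) give
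\[
R=-|B'_{\rm sym}|^2,\qquad \theta_0=0,\qquad\theta_i=\tfrac12\Phi_{0ijk}B'_{jk}.
\]
At $B'=B$ we find $R=-4s^2$ and $\theta=\nu\,dy$. So $\cL=0$ when $c=-4s^2/\nu^2$, and $\cL$ is then stationary under rescaling of $B$.

The gradient of $\cL$ with respect to $B'$, at $B$, is the matrix $W_{jk}=-2(B_{\rm sym})_{jk}-c\,\theta_i\Phi_{0ijk}$. Its second term is a multiple of the complex structure of $\C^3$. Therefore $W^{\rm T}$ commutes with $B$, and $\tr(W^{\rm T}[U,B])=0$ for every matrix $U$. This shows that $\cL$ is also stationary under conjugation. We have obtained compact non-integrable vacuum solutions with
\[
c=-\Big(\frac{m\log\gamma}{\pi n}\Big)^2 .
\]
These values are dense in $(-\infty,0)$, so the closure of $\cK$ contains $[-6,-2]$. By scaling and continuity, the field equations with $c=-4s^2/\nu^2$ hold on the group for all $s,\nu>0$. This gives the complete solutions mentioned in the Introduction.

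\subsection{Aloff--Wallach spaces}

Let $(j,k,l)$ run over the cyclic permutations of $(1,2,3)$. Let $\vartheta$ be the Maurer--Cartan form of ${\rm SU}(3)$, and write $\sigma_j=\vartheta_{kl}$, $\vartheta_{jj}=ib_j$ and $\tau_j=\frac i2\sigma_j\wedge\bar\sigma_j$. Then
\[
d\sigma_j=\bar\sigma_k\wedge\bar\sigma_l-i(b_k-b_l)\wedge\sigma_j,\qquad db_j=2(\tau_k-\tau_l).
\]
Take distinct non-zero integers $n_1,n_2,n_3$ with zero sum, and let $K$ be the circle generated by $i\,{\rm diag}(n_1,n_2,n_3)$. The form $\eta=\frac16\sum_j(n_k-n_l)b_j$ vanishes on $K$ and satisfies $d\eta=\sum n_j\tau_j$. On $M={\rm SU}(3)/K\times S^1$, with $t$ the coordinate on the circle, consider the local coframes
\[
\zeta_0=u\,dt-iv\,\eta,\qquad\zeta_j=a_j\sigma_j,
\]
where $u,v,a_j$ are complex constants. Each defines an invariant Cayley form by (\ref{model}). For real constants these come from the homogeneous $G_2$-structures of \cite{CMS}.

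The weights $n_k-n_l$ of $K$ are non-zero and have distinct absolute values. The commutant of the isotropy representation is therefore $\mathfrak{gl}(2,\R)\oplus\C^3$. So every invariant variation $A$ is tangent to our family.

Put $x_j=2a_j/(\bar a_k\bar a_l)$ and $y_j=vn_j/|a_j|^2$, and let $X=\sum x_j$, $Y=\sum y_j$. The structure equations are
\[
d\zeta_j=\tfrac12x_j\,\bar\zeta_k\wedge\bar\zeta_l-i(b_k-b_l)\wedge\zeta_j,\qquad d\zeta_0=-i\sum y_j\omega_j .
\]
The terms with $b_k-b_l$ take values in $\mathfrak{su}(3)\subset\mathfrak{spin}(7)$ and can be dropped by Proposition \ref{p:frame}. The remaining terms have $f_{bab}=0$ and
\[
\tfrac12f_{abc}\,e^a\wedge e^b\wedge e^c=\tfrac12\re(\bar X\zeta_1\wedge\zeta_2\wedge\zeta_3)-\sum\im(\bar y_j\zeta_0)\wedge\omega_j .
\]
Contracting with (\ref{model}) gives $\theta=\re\big((X+\frac12\bar Y)\zeta_0\big)$. The flag manifold ${\rm SU}(3)/T^2$ with metric $\sum|a_j\sigma_j|^2$ has scalar curvature $\sum_j(12|a_j|^{-2}-2|a_j|^2|a_ka_l|^{-2})$, and $M$ is a torus bundle over it with flat totally geodesic fibres. By O'Neill's formula (see \cite[Chapters 7, 9]{Besse} for both),
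\[
\cL=3\sum_j|x_kx_l|-\tfrac12\sum_j|x_j|^2-\tfrac12\sum_j|y_j|^2-c\,\big|X+\tfrac12\bar Y\big|^2 .
\]

This function is independent of $u$ and invariant under complex conjugation of $(v,a_j)$. At a point with $u=1$, $v$ real and $a_j>0$ it therefore suffices to consider real variations. The $x_j$ are then arbitrary positive numbers, and $(x_jy_j)$ is an arbitrary non-zero multiple of $(n_j)$. So the conditions for a stationary point are $x_j\partial_{x_j}\cL=y_j\partial_{y_j}\cL$ for each $j$, and $\sum y_j\partial_{y_j}\cL=0$. They imply $\cL=0$ by homogeneity. With the scale fixed by
\begin{equation}\label{c-AW}
c=\frac{2}{X+Y/2},
\end{equation}
these conditions and the relation $\sum n_j=0$ become
\begin{equation}\label{AW}
x_j(4x_j+4-3X)=y_j(y_j+2),\qquad\sum y_j(y_j+2)=0,\qquad\sum x_jy_j=0 .
\end{equation}
Thus a real solution of (\ref{AW}) with $x_j>0$ and $X+Y/2\neq0$ gives a compact non-integrable vacuum solution, provided the numbers $x_jy_j$ are distinct, non-zero and have rational ratios.

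\subsection{Solving the algebraic system}

\begin{proposition}\label{p:curve}
The system (\ref{AW}) has a real analytic curve of solutions with $x_j>0$, parametrised by $Y\in(-2,0)$. Along it, $c\to1/2$ as $Y\to0$, and $c>7/10$ at $Y=-4/3$.
\end{proposition}

\begin{proof}
Write $x_j=X/3+\re(\alpha e^{2\pi ij/3})$ and $y_j=Y/3+\re(\beta e^{2\pi ij/3})$ with $\alpha,\beta\in\C$. Put
\[
p=X(5X-12),\qquad q=-Y(Y+6),\qquad m=-XY .
\]
The sum over $j$ of the first equations in (\ref{AW}), together with the last two equations, says that
\begin{equation}\label{gram}
4|\alpha|^2=\tfrac29p,\qquad|\beta|^2=\tfrac29q,\qquad\re(\alpha\bar\beta)=\tfrac29m .
\end{equation}
What remains of (\ref{AW}) is one complex equation,
\begin{equation}\label{complex}
3(4\bar\alpha^2-\bar\beta^2)=2(X-12)\alpha+4(Y+3)\beta .
\end{equation}
Multiplying $\alpha$ and $\beta$ by $e^{i\psi}$ preserves (\ref{gram}), and multiplies the two sides of (\ref{complex}) by $e^{-2i\psi}$ and $e^{i\psi}$. So it is enough to match their absolute values. By (\ref{gram}), the difference of the squared absolute values is
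\[
\tfrac49\big((p+q)^2-16m^2\big)-\tfrac29\big((X-12)^2p+16(Y+3)^2q+16(X-12)(Y+3)m\big).
\]
On expansion this equals $-2X(X+4)\,G(X,Y)$, where
\[
G(X,Y)=(4-X)(5X-12)+2Y(Y+2)\Big(2-\frac{(Y+4)(Y+6)}{X(X+4)}\Big).
\]

Let $-2\le Y\le0$. Then $\partial_XG<0$ for $X>16/5$. Also $G(4,Y)\le0$, with equality only at $Y=0,-2$. At $X=16/5$ the first term of $G$ is $16/5$. The second is at least $-3$ if $Y\le-3/2$, and at least $-2(2-\frac{45}{96})>-\frac{16}5$ if $Y\ge-3/2$. Hence $G(\cdot,Y)$ has a unique zero $X(Y)\in(16/5,4]$. It is continuous in $Y$, with $X(0)=4$, and for $-2<Y<0$ it is analytic and less than $4$.

Now let $-2<Y<0$, so that $p,q>0$. Equations (\ref{gram}) have a solution with $\alpha,\beta$ linearly independent over $\R$ if and only if $pq>4m^2$. This inequality says that $X>X_0$, where $X_0=4(Y+6)/D$ and $D=3Y+10$. We have
\[
4-X_0=\frac{8(Y+2)}D,\qquad5X_0-12=-\frac{16Y}D,\qquad X_0+4=\frac{16(Y+4)}D,
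\]
and so
\[
G(X_0,Y)=-2Y(Y+2)\Big(\frac8D-\frac D8\Big)^2 .
\]
If $X_0\le16/5$, then certainly $X(Y)>X_0$. Otherwise $D\ne8$, so $G(X_0,Y)>0$ and again $X(Y)>X_0$.

Thus $\alpha,\beta$ exist and can be chosen analytic in $Y$. Since $\beta\ne\pm2\alpha$, the two sides of (\ref{complex}) have the same non-zero absolute value, and an analytic choice of $\psi$ makes them equal.

To see that $x_j>0$, note that (\ref{AW}) and $X<4$ give $\sum x_j^2=\frac34X^2-X<\frac12X^2$. If some $x_j$ were non-positive, the other two would have sum at least $X$, and so $\sum x_j^2\ge\frac12X^2$.

Finally, $X(0)=4$ gives $c\to1/2$ in (\ref{c-AW}). At $(X,Y)=(\frac{74}{21},-\frac43)$ the first term of $G$ is less than $2.68$ and the second is less than $-2.72$. So $X(-\frac43)<\frac{74}{21}$, which means $c>7/10$.
\end{proof}

It remains to arrange rationality. Along the curve, consider the point
\[
n(Y)=[x_1y_1:x_2y_2:x_3y_3]
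\]
of the projective line $n_1+n_2+n_3=0$. It is well defined because $x_j>0$ and $Y\ne0$. Suppose that it were constant on an interval. On that interval our solutions would be critical points of one fixed function $R/|\theta|^2$ of $(v,a_j)$, given by the formulas above with real $n_j$. The critical value $c$ would then be constant there. This is impossible, since $c(Y)$ is analytic and non-constant.

So $n(Y)$ is continuous and constant on no interval. For a dense set of $Y$ it is therefore a rational point with distinct non-zero coordinates. The corresponding compact solutions have couplings whose closure contains $[1/2,7/10]$. In terms of $\kappa=(6c-4)/(2-c)$ this is the interval $[-2/3,2/13]$, which completes the proof of Proposition \ref{p:dense}.

\end{document}
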